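\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\begin{center}\large\bf A short proof of the birational rigidity of\\
quartic three-folds with a double point of rank 3
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.5cm}

\begin{quote}\small
We give a short, self-contained proof of Pukhlikov's theorem: a general
quartic three-fold with a double point of rank 3 is birationally rigid,
and 25 involutions freely generate a normal subgroup of finite index in
its group of birational self-maps. Infinitely near maximal singularities
over the double point are excluded by comparing two bounds for a single
multiplicity on the non-singular blow up of the quartic.

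Bibliography: 15 items.
\end{quote}

\section*{Introduction}

{\bf 0.1. The main result.} We work over ${\mathbb C}$. Consider a
quartic $V\subset\PP^4$ with the affine equation
$$
q_2(z)+q_3(z)+q_4(z)=0,\qquad z=(z_1,z_2,z_3,z_4),
$$
where $q_k$ is a form of degree $k$, and suppose that

(a) $q_2=z_1^2+z_2^2+z_3^2$ and $q_3(0,0,0,1)\neq0$;

(b) the surfaces $q_2=0$, $q_3=0$, $q_4=0$ in $\PP^3$ have exactly 24
common points;

(c) $V$ is non-singular away from the origin $o$.

\noindent Then $V$ is a factorial terminal Fano three-fold, and the
hyperplane class $H=-K_V$ generates $\Pic V$. We give a new proof of the
following theorem of Pukhlikov \cite{P24}, conjectured by Corti and
Mella \cite{CM}.

{\bf Theorem 0.1.} {\it The quartic $V$ is birationally rigid. That is,
if $V'\to S'$ is a Mori fibre space and $V'$ is birational to $V$, then
$S'$ is a point and $V'\cong V$.}

The points in (b) are the directions of the lines $L_1,\dots,L_{24}$ on
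$V$ through $o$. The point $o$ and these lines define birational
involutions $\tau_0$ and $\tau_1,\dots,\tau_{24}$ (Subsection 1.3). Let
${\rm B}(V)$ be the group that they generate. We also recover the
description of $\Bir V$ obtained in \cite{P24}.

{\bf Theorem 0.2.} {\it The group ${\rm B}(V)$ is the free product of
the 25 groups $\langle\tau_a\rangle$ of order 2. It is normal in
$\Bir V$, the group $\Aut V$ is finite, and
$\Bir V={\rm B}(V)\rtimes\Aut V$.}\vspace{0.3cm}

{\bf 0.2. Maximal singularities.} Let $\Sigma\subset|nH|$ be a mobile
linear system, that is, one without fixed components. We call
$n=n[\Sigma]\geqslant1$ its degree. An exceptional divisor $E$ over $V$
is a {\it maximal singularity} of $\Sigma$ if
$\ord_E\Sigma>n\cdot a(E,V)$, where $a(E,V)$ is the discrepancy. Both
theorems are consequences of the next one.

{\bf Theorem 0.3.} (i) {\it If $\Sigma$ has a maximal singularity, then
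$n[(\tau_a)_*\Sigma]<n[\Sigma]$ for some $a$.}

(ii) {\it If $n[(\tau_a)_*\Sigma]<n[\Sigma]$, then
$n[(\tau_b)_*\Sigma]>n[\Sigma]$ for all $b\neq a$.}

The difficult case is that of a maximal singularity whose centre on the
blow up $V^+$ of $o$ is a point $p$ of the exceptional cone. We treat it
by intersecting two members of the system on $V^+$ rather than on $V$,
keeping the components that lie in the cone. Let $Y$ be the resulting
1-cycle and $\nu$ the multiplicity of the system at $p$. As $V^+$ is
non-singular, the classical proof of the $4n^2$-inequality bounds
$\mult_pY$ from below. Two intersection numbers bound it from above.
The result is
$$
\frac{n\nu^2}{\nu-n}<\mult_pY\leqslant
\frac{17}{2}n^2-\frac32n\nu-\frac78\nu^2,
$$
and no $\nu>n$ satisfies these inequalities.\vspace{0.3cm}

{\bf 0.3. The structure of the paper.} In \S 1 the three theorems are
reduced to a statement on multiplicities, Theorem 1.1. In \S 2 we deal
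with non-singular points and curves, and in \S 3 with the double point.
Beyond basic algebraic geometry we use four general facts, each stated
where it is needed: the Lefschetz theorem, the Noether--Fano criterion,
the isomorphism in codimension one of birational minimal models and,
for the finiteness of $\Aut V$ only, a theorem of
Rosenlicht.\vspace{0.3cm}

{\bf 0.4. Earlier work.} Non-singular quartics were treated by
Iskovskikh and Manin \cite{IM}, general quartics with one node by
Pukhlikov \cite{P89}, and all factorial nodal quartics by Mella
\cite{Me}. Corti's short argument for a node \cite{C00} does not carry
over to points of rank 3. The $2n^2$-inequality for such points
\cite{KOPP} is not enough on a variety of degree 4. Divisorial
contractions to these points were classified by Kawakita \cite{Ka}; we
do not use the classification.

The proof in \cite{P24}, which is reused in \cite{P25}, resolves the
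maximal singularity starting from the singular point, modifies the graph
of the resolution, and counts multiplicities on the modified graph. The
count is then applied twice. It first produces a line of multiplicity
greater than $2n^2$ in the self-intersection of $\Sigma$. This restricts
the multiplicities of $\Sigma$, and through them the graph, and a second
application gives the contradiction. The comparison in Subsection 0.2
replaces this whole chain. We also prove the facts on involutions and
curves that \cite{P24} takes from \cite{IM,P89}. The action of the
involutions on the Picard groups need not be computed.

Several ingredients are known, although we prove them here. The
involutions and the untwisting scheme are those of \cite{P89}.
Proposition 2.1 is Pukhlikov's proof of the $4n^2$-inequality
\cite[Chapter 2]{P13}, stopped one step before its end; for refinements
of this kind compare \cite{P16}. It also follows, by inversion of
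adjunction, from the two-dimensional case of the Demailly--Pham
inequality \cite{DP}. Test classes and residual curves, as in Subsections
2.2 and 2.3, are the usual tools for excluding curves
\cite{IM,P89,CM,Me}. The use of generators in Subsection 3.1 comes from
\cite[Subsection 2.5]{P24}, and Lemma 3.2 is the estimate of
\cite[Proposition 3.6]{P24}, proved here from the equation of the
exceptional divisor. What is new is that on $V^+$ this estimate and the
elementary Lemma 3.1 already contradict the inequality for a
non-singular point.

\section{The involutions}

Here we describe the blow up of $o$ and the involutions, and reduce
Theorems 0.1--0.3 to Theorem 1.1.\vspace{0.3cm}

{\bf 1.1. The double point and the lines.} Let $\PP^+\to\PP^4$ be the
blow up of $o$, with exceptional divisor $E_{\PP}\cong\PP^3$. The upper
index $+$ denotes strict transforms on $\PP^+$. The exceptional divisor
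of $\sigma\colon V^+\to V$ is the cone $Q=\{q_2=0\}\subset E_{\PP}$. It
is a Cartier divisor on $V^+$, so only its vertex could be a singular
point of $V^+$. Near the vertex, in the coordinates
$z=(tu_1,tu_2,tu_3,t)$, the equation of $V^+$ is
$$
u_1^2+u_2^2+u_3^2+tq_3(u,1)+t^2q_4(u,1)=0.
$$
So $V^+$ is non-singular by (a). Its class $4H-2E_{\PP}$ is ample, and
by the Lefschetz theorem the restriction $\Pic\PP^+\to\Pic V^+$ is an
isomorphism. Thus
$$
\Pic V^+={\mathbb Z}H\oplus{\mathbb Z}Q,\quad K_{V^+}=-H+Q,\quad
H^3=4,\quad H\cdot Q=0,\quad Q^3=2.
$$
(We omit the symbols of pull back.) It follows that $V$ is terminal and
that its class group is ${\mathbb Z}H$. In particular, $V$ contains no
planes.

Fix a line $L_a$. Choose linear coordinates $(x,y_1,y_2,y_3)$ on
${\mathbb A}^4$ with $L_a=\{y=0\}$, and let $x_0$ be the homogenizing
variable. The equation of $V$ becomes
\begin{equation}\label{line}
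x\bigl(x_0^2\lambda_2(y)+x_0x\lambda_3(y)+x^2\lambda_4(y)\bigr)
+(\mbox{terms of degree}\geqslant2\mbox{ in }y)=0,
\end{equation}
where $\lambda_k(y)$ is the linear part of $q_k(1,y)$. Since
$24=2\cdot3\cdot4$, the three surfaces in (b) meet transversally, so
{\it the forms $\lambda_2,\lambda_3,\lambda_4$ are linearly
independent}. Hence $L_a^+$ misses the vertex of $Q$, and $L_a$ is not a
multiple component of any plane section of $V$.\vspace{0.3cm}

{\bf 1.2. Theorem 0.3 implies Theorems 0.1 and 0.2.} We use the
Noether--Fano criterion \cite[Theorem 4.2]{C95} in the following form.
On the total space of a Mori fibre space $V'\to S'$ there is a very ample
linear system $\Sigma'$ such that a birational map
$\chi\colon V\dashrightarrow V'$ is an isomorphism whenever
$\chi^{-1}_*\Sigma'$ has no maximal singularity.

Given $\chi$, choose $\psi\in{\rm B}(V)$ for which the degree of
$(\chi\psi)^{-1}_*\Sigma'$ is least. By Theorem 0.3 (i) this system has
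no maximal singularity, so $\chi\psi$ is an isomorphism. Then $V'$ has
Picard number 1 and $S'$ is a point. This proves Theorem 0.1.

For $V'=V$ the same argument gives $\Bir V=\Aut V\cdot{\rm B}(V)$. An
automorphism of $V$ is projective, fixes $o$ and permutes the lines
$L_a$. Conjugation by it therefore permutes the involutions, and
${\rm B}(V)$ is normal. Now apply to $|H|$ a non-empty sequence of the
involutions in which consecutive terms differ. The first step raises the
degree by Lemma 1.1 below. If a step $\tau_a$ has raised the degree, then
repeating $\tau_a$ would lower it, so the next step raises it again by
Theorem 0.3 (ii). The composition is thus not biregular. Hence
${\rm B}(V)$ is the free product and meets $\Aut V$ trivially.

Finally, if the linear algebraic group $\Aut V$ were infinite, it would
contain ${\mathbb G}_a$ or ${\mathbb G}_m$. A variety with a non-trivial
action of one of these groups is birational to a product
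$\PP^1\times S'$ \cite{Ro}, and Theorem 0.1 forbids this. Theorem 0.2
follows.\vspace{0.3cm}

{\bf 1.3. How the involutions change the degree.} Put $W_0=V^+$ and
$\Delta_0=Q$. The projection from $o$ is a morphism
$\pi_0\colon W_0\to\PP^3$ of degree 2. Its Galois involution is
$$
\tau_0(z)=\frac{q_2(z)}{q_4(z)}\,z.
$$
It contracts the surface $V\cap\{q_2=0\}$, so it is not biregular on $V$.

For $a\geqslant1$ let $W_a\to V^+$ be the blow up of $L_a^+$, with
exceptional divisor $\Delta_a$. The projection from $L_a$ is a morphism
$\pi_a\colon W_a\to\PP^2$, given by the class $H-Q-\Delta_a=-K_{W_a}$. On
$Q$ it is the projection of a quadric from a non-singular point, which is
birational. So the generic fibre of $\pi_a$ is an elliptic curve with
origin given by $Q$, and we let $\tau_a$ be multiplication by $-1$ on it.

This involution is not biregular on $V$ either. Otherwise it would be a
projective map acting trivially on $Q$, hence on $E_{\PP}$. It would then
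preserve every line through $o$, and so be equal to the identity or to
$\tau_0$.

For a mobile system $\Sigma$ of degree $n$ set
$$
\mu_0=m=\ord_Q\Sigma,\qquad \mu_a=\mult_{L_a}\Sigma\quad(a\geqslant1).
$$

{\bf Lemma 1.1.} {\it There are integers $\delta_a>0$, independent of
$\Sigma$, such that}
$$
n[(\tau_a)_*\Sigma]=n+\delta_a(n-\mu_a),\qquad a=0,\dots,24.
$$

{\bf Proof.} Suppose that two terminal varieties are projective over a
base and have relatively nef canonical classes. Then every birational map
between them over the base is an isomorphism in codimension one
\cite[\S 3.8]{KM}. Since $-K_{W_a}=\pi_a^*{\cal O}(1)$, this applies to
$\tau_a$. So $\tau_a$ acts on $\Pic W_a$, fixing $K_{W_a}$ and, for
$a\geqslant1$, also $Q$. The strict transform of $\Sigma$ on $W_a$ has
the class
$$
-nK_{W_a}+(n-m)Q+(n-\mu_a)\Delta_a,
$$
where the middle term is omitted for $a=0$. Apply $\tau_a$ and push down
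to $V$. This gives the formula, with $\delta_aH$ the class of the push
down of the effective divisor $\tau_a(\Delta_a)$. If $\delta_a$ were
zero, then $\tau_a$ would preserve $|H|$ and be biregular. Q.E.D.

By the lemma, Theorem 0.3 is equivalent to the following statement, which
we prove in \S\S 2--3.

{\bf Theorem 1.1.} (i) {\it If $\Sigma$ has a maximal singularity, then
$\mu_a>n$ for some $a\in\{0,\dots,24\}$.}

(ii) {\it If $\mu_a>n$, then $\mu_b<n$ for all $b\neq a$.}

\section{Non-singular points and curves}

In this section we prove Theorem 1.1, except for the case of a maximal
singularity with centre $o$. The {\it self-intersection} of a mobile
system on a three-fold is the effective 1-cycle $(D_1\circ D_2)$ cut out
by two general members. For $\Sigma$ it has degree
$4n^2$.\vspace{0.3cm}

{\bf 2.1. The local inequality.} We need the $4n^2$-inequality in a form
that retains the multiplicity of the system.

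{\bf Proposition 2.1.} {\it Let $\Lambda$ be a mobile system on a
non-singular three-fold $X$, with self-intersection $Z$. Let $n>0$, and
let $E$ be an exceptional divisor over $X$ with
$\ord_E\Lambda>n\cdot a(E,X)$. Then the multiplicity $\nu$ of $\Lambda$
along the centre of $E$ is greater than $n$. If the centre is a point
$p$, then}
$$
\mult_pZ>\frac{n\nu^2}{\nu-n}\geqslant4n^2.
$$

{\bf Proof.} Blow up the successive centres of $E$ until $E$ appears,
working near the general point of each centre. Denote the centres by
$B_0,\dots,B_{K-1}$ and the exceptional divisors by $E_1,\dots,E_K=E$.
The first $l\geqslant0$ centres are points and the others are curves. Let
$\nu_i$ be the multiplicity of the strict transform of $\Lambda$ along
$B_{i-1}$, so that $\nu=\nu_1\geqslant\nu_2\geqslant\dots$. Put
$$
r_i=\ord_EE_i,\quad \rho=\sum_{i=1}^Kr_i,\quad
\rho_0=\sum_{i=1}^lr_i,\quad
\theta=\frac1\rho\sum_{i=1}^Kr_i\nu_i\leqslant\nu.
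$$
Then $\ord_E\Lambda=\rho\theta$ and $a(E,X)=\rho+\rho_0$, so the
hypothesis reads
\begin{equation}\label{nf}
(\theta-n)\rho>n\rho_0.
\end{equation}
In particular, $\nu>n$.

Suppose that $B_0=p$. Write $i\to j$ if $i>j$ and $B_{i-1}$ lies on the
strict transform of $E_j$. Pulling back $E_j$ shows that
$r_j\geqslant\sum_{i\to j}r_i$; in particular, $r_j\geqslant r_{j+1}$.
For $i\leqslant l$ let $d_i$ be the degree of the part of the
self-intersection, taken after $i$ blow ups, that lies in
$E_i\cong\PP^2$. Intersecting with $E_i$, we see that the preceding
self-intersection has multiplicity $\nu_i^2+d_i$ at $B_{i-1}$. That cycle
consists of the strict transforms of $Z$ and of plane curves of degrees
$d_j$ in the $E_j$, $j<i$. Therefore
$$
\nu_i^2+d_i\leqslant\mult_pZ+\sum_{j:\,i\to j}d_j.
$$
Multiply by $r_i$ and sum over $i\leqslant l$. Each $d_j$ with $j<l$ has
coefficient $r_j$ on the left and at most $r_j$ on the right, so
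$$
\sum_{i\leqslant l}r_i\nu_i^2+r_ld_l\leqslant\rho_0\mult_pZ.
$$
If $l<K$, then Noether's formula for the intersection multiplicity, on a
general surface transversal to the curve $B_l\subset E_l$, gives
$d_l\geqslant\sum_{i>l}\nu_i^2$. So in every case
$$
\rho_0\mult_pZ\geqslant\sum_{i=1}^Kr_i\nu_i^2\geqslant\rho\theta^2,
$$
and (\ref{nf}) yields $\mult_pZ>n\theta^2/(\theta-n)$. This function of
$\theta$ decreases on $(n,2n]$, which settles the case
$\nu\leqslant2n$. For $\nu>2n$ the bound $\mult_pZ\geqslant\nu^2$ is
enough. Finally, $\nu^2\geqslant4n(\nu-n)$. Q.E.D.

Let us apply this on $V\setminus\{o\}$. The multiplicity of an effective
1-cycle at a point is at most its degree, so the centre of a maximal
singularity of $\Sigma$ is not a non-singular point. If the centre is a
curve $C$, then $\mult_C\Sigma>n$, and hence $n^2\deg C<4n^2$. So $C$ is
a line, a twisted cubic, or a plane curve of degree 2 or
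3.\vspace{0.3cm}

{\bf 2.2. Lines and twisted cubics.} Let $C\subset V$ be a line or a
twisted cubic. It is cut out, as a scheme, by forms of degree $s=1$ or
$s=2$, respectively. Put $d=\deg C$, $k=\mult_oC\in\{0,1\}$ and
$\mu=\mult_C\Sigma$. Let $W\to V^+$ be the blow up of $C^+$, with
exceptional divisor $\Delta$, and let $Z_W$ be the self-intersection of
the strict transform of $\Sigma$ on $W$. The class $N=sH-kQ-\Delta$ is
free, and
$$
H\cdot\Delta^2=-d,\qquad Q\cdot\Delta^2=-k,\qquad\Delta^3=2-d+k.
$$
Expanding $N\cdot(nH-mQ-\mu\Delta)^2$, we obtain
\begin{equation}\label{test}
0\leqslant N\cdot Z_W=4sn^2-2dn\mu-(sd-d+2)\mu^2+2km(\mu-m).
\end{equation}
For a line missing $o$ this says that $4n^2\geqslant2n\mu+2\mu^2$. For a
twisted cubic it gives $8n^2\geqslant6n\mu+\frac92\mu^2$, because
$2m(\mu-m)\leqslant\frac12\mu^2$. In both cases $\mu\leqslant n$. For
$C=L_a$ the formula becomes
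\begin{equation}\label{testline}
0\leqslant N\cdot Z_W=4n^2-2n\mu-\mu^2-m^2-(\mu-m)^2.
\end{equation}

{\bf 2.3. Plane curves.} The next statement disposes of the remaining
curves. Its case of two lines is needed only for part (ii) of Theorem
1.1.

{\bf Proposition 2.2.} {\it Let $C\subset V$ be an irreducible plane
curve of degree 2 or 3, or the union of two of the lines $L_a$. If
$\Sigma$ has multiplicity at least $n$ along every component of $C$, then
all these multiplicities are equal to $n$.}

{\bf Proof.} Suppose that one of them exceeds $n$. Let $P$ be the plane
of $C$ and $D\in\Sigma$ a general divisor. By Subsection 1.1, either
$V\cap P=C+R$, where $R\neq0$ has no common component with $C$, or
$V\cap P$ is a double conic.

{\it The case $V\cap P=C+R$.} Let $S$ and $T$ be the sections of $V$ by
two general hyperplanes containing $P$. The strict transforms of the
hyperplanes containing $P$ are non-singular and pairwise transversal
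along $P^+$. At a given point of $V^+\cap P^+$, therefore, at most one of
them is tangent to $V^+$. So we may assume that $S^+$ is non-singular at
any finitely many points of $V^+\cap P^+$ chosen in advance. Together
with Bertini's theorem this shows that $S$ has isolated singularities,
and hence is normal. Note that $T|_S=C+R$.

Let $t$ be the largest number with $D|_S\geqslant tR$. Comparing degrees
gives $4n>n\deg C+t\deg R$, so $t<n$. The ${\mathbb Q}$-Cartier divisor
$$
G=\frac1{n-t}(D-tT)|_S\sim_{\mathbb Q}H|_S
$$
is then effective. Its coefficients at the components of $C$ are at least
1, and one of them is greater than 1. Some component $\Gamma$ of $R$ does
not occur in $G$. We will reach a contradiction by showing that
$\sigma^*G\cdot\Gamma^+>\deg\Gamma$.

Let $C_i$ be a component of $C$. We may assume that $S^+$ is non-singular
at the points of $C_i^+\cap\Gamma^+$. The intersection number of these
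curves on $S^+$ is then the same as on $P^+$:
$$
C_i^+\cdot\Gamma^+=\deg C_i\cdot\deg\Gamma-\mult_oC_i\cdot\mult_o\Gamma.
$$
If $C$ is irreducible, this is at least $\deg\Gamma$, since
$\mult_oC<\deg C$. If $C$ is a pair of lines and $\Gamma$ is not a line
through $o$, then both numbers are at least 1, while
$\deg\Gamma\leqslant2$. Either way the required inequality follows.

It remains to consider a pair of lines $C$ and a third line $\Gamma$
through $o$. Then $q_2|_P=0$, so $e=P^+\cap E_{\PP}$ is a generator of
$Q$, and it meets the strict transforms of all three lines. The Cartier
divisor $Q|_{S^+}$ is a sum of two distinct generators, and we may assume
that $S^+$ is non-singular at the vertex. Hence $S^+$ is non-singular
along $e$, and $e^2=-2$ because $K_{S^+}=0$. If $\alpha$ is the
coefficient of $e$ in $\sigma^*G$, then
$0=\sigma^*G\cdot e>-2\alpha+2$. Thus
$\sigma^*G\cdot\Gamma^+\geqslant\alpha>1$, as required.

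{\it The case $V\cap P=2C$.} Write the equation of $V$ as
$g^2+x_3F_3+x_4F_4=0$, where $P=\{x_3=x_4=0\}$ and $F_3,F_4$ are cubic
forms. The common zeros of $F_3$ and $F_4$ on $C$ form the intersection
of $C$ with the singular scheme of $V$. That scheme has length at most 2.
Indeed, by (a) the first three partial derivatives of $q_2+q_3+q_4$
define a non-singular curve germ at $o$, on which the fourth vanishes to
order 2. So the Gauss map $(F_3:F_4)\colon C\to\PP^1$ has degree at least
$6-2=4$.

Consequently some hyperplane section $T$ is singular at two distinct
points of $C\setminus\{o\}$. The cycle $(D\circ T)$ has degree $4n$ and
multiplicity greater than $2n$ at both points. The line joining them lies
in $P$, and so not on $V$. Intersecting the cycle with a general
hyperplane through this line gives $4n>2n+2n$, which is absurd.
Q.E.D.\vspace{0.3cm}

{\bf 2.4. Reduction to the double point.} Part (ii) of Theorem 1.1 is now
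proved. For $a,b\geqslant1$ it follows from Proposition 2.2. If one of
the indices is 0, it follows from (\ref{testline}), whose right hand side
is negative when $m,\mu\geqslant n$ and $(m,\mu)\neq(n,n)$.

As for part (i), we have seen that the centre of a maximal singularity is
either a line $L_a$, in which case $\mu_a>n$, or the point $o$. So it
remains to prove the following.

{\bf Theorem 2.1.} {\it If $\Sigma$ has a maximal singularity $E$ with
centre $o$, then $m>n$.}

\section{The double point}

In this section we prove Theorem 2.1. Suppose, to the contrary, that
$m\leqslant n$. Let $Y$ be the self-intersection of the system
$\Sigma^+\subset|nH-mQ|$ on $V^+$. This cycle may have components in
$Q$.\vspace{0.3cm}

{\bf 3.1. The lower bound.} Since $m\leqslant n$, we have $E\neq Q$ and
$$
\ord_E\Sigma^+-n\cdot a(E,V^+)=
\ord_E\Sigma-n\cdot a(E,V)+(n-m)\ord_EQ>0.
$$
So Proposition 2.1 applies on $V^+$, and a general $D^+\in\Sigma^+$ has
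multiplicity $\nu>n$ along the centre of $E$. A general generator $e$ of
$Q$ does not lie on $D^+$ and has $D^+\cdot e=m\leqslant n$, so it misses
the centre. But every curve on $Q$ meets every generator. The centre is
therefore a point $p\in Q$, and
\begin{equation}\label{lower}
\mult_pY>\frac{n\nu^2}{\nu-n}\geqslant4n^2.
\end{equation}
The cycle $(D^+\circ Q)$ has degree $2m$ in $E_{\PP}$ and multiplicity at
least $\nu$ at $p$. Hence $\nu\leqslant2m$.\vspace{0.3cm}

{\bf 3.2. The upper bound.} Let $B\subset\PP^4$ be the line through $o$
with $p\in B^+$, and let $\beta\geqslant0$ be the coefficient of $B^+$ in
$Y$.

{\bf Lemma 3.1.} $\mult_pY\leqslant\beta+4n^2-2m^2$.

{\bf Proof.} Let $S$ be the section of $V$ by a general hyperplane
containing $B$. The surface $S^+\sim H-Q$ passes through $p$ and contains
no component of $Y-\beta B^+$. The class $H-E_{\PP}$ has degree zero on
$B^+$, so
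$$
\mult_pY-\beta\leqslant S^+\cdot(Y-\beta B^+)=(H-Q)\cdot(nH-mQ)^2
=4n^2-2m^2.
$$
Q.E.D.

Comparing with (\ref{lower}), we find that $\beta>0$. So $B$ is one of
the lines $L_a$. We use the notation $\mu$, $W$, $\Delta$, $N$, $Z_W$ of
Subsection 2.2 for $C=B$, and compute $Y$ and $Z_W$ from the same two
members of $\Sigma$. Note that $\mu\leqslant\nu$.

{\bf Lemma 3.2.} $\beta\leqslant N\cdot Z_W+\mu^2-(\nu-\mu)^2$.

{\bf Proof.} The exceptional divisor of the blow up of $\PP^+$ along
$B^+$ is $B^+\times\PP^2$. By (\ref{line}), the surface $\Delta$ is given
in it by the equation
$$
x_0^2\lambda_2(y)+x_0x\lambda_3(y)+x^2\lambda_4(y)=0.
$$
The forms $\lambda_k$ are coordinates on $\PP^2$. A point of $\Delta$ is
thus a binary quadratic form, up to a factor, with a chosen root; in
other words, it is an ordered pair of roots. So
$\Delta\cong\PP^1\times\PP^1$, and $H|_\Delta$ and $N|_\Delta$ have
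bi-degrees $(1,0)$ and $(1,1)$. Hence $(N-H)|_\Delta$ is nef and has
degree 1 on the fibre $\Phi$ of $\Delta\to B^+$ over $p$.

Let $Z_\Delta$ be the part of $Z_W$ that lies in $\Delta$. From
$H\cdot Z_W=4n^2-\mu^2$ and $H\cdot(Z_W-Z_\Delta)=4n^2-\beta$ we get
$H\cdot Z_\Delta=\beta-\mu^2$. The pull back of $D^+$ to $W$ has
multiplicity at least $\nu$ along $\Phi$, so its strict transform has
multiplicity at least $\nu-\mu$ there. Thus
$Z_\Delta\geqslant(\nu-\mu)^2\Phi$. As $N$ is nef,
$$
N\cdot Z_W\geqslant H\cdot Z_\Delta+(N-H)\cdot Z_\Delta
\geqslant\beta-\mu^2+(\nu-\mu)^2.
$$
Q.E.D.\vspace{0.3cm}

{\bf 3.3. End of the proof.} The two lemmas and (\ref{testline}) give
$$
\mult_pY\leqslant8n^2-4m^2-2(n-m)\mu-\mu^2-(\nu-\mu)^2.
$$
Since $\mu\leqslant\nu$, the right hand side decreases in $m$ for
$m\geqslant\nu/2$. Replace $m$ by $\nu/2$, and then take the maximum over
$\mu$:
$$
\mult_pY\leqslant8n^2-2\nu^2+(3\nu-2n)\mu-2\mu^2
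\leqslant\frac{17}2n^2-\frac32n\nu-\frac78\nu^2.
$$
Put $t=\nu/n>1$. Combining this with (\ref{lower}), dividing by $n^2$ and
adding $4t$ to both sides, we obtain
$$
6+5(t-1)+\frac1{t-1}<\frac{72}7-\frac78\Bigl(t-\frac{10}7\Bigr)^2.
$$
The left hand side is at least $6+2\sqrt5>10.4$, and the right hand side
is at most $72/7<10.3$. This contradiction proves Theorem 2.1, and with
it Theorems 1.1 and 0.1--0.3.

\end{document}
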